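\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{mathtools}

\title{Ultimate Positivity of Simple Recurrences Is $\forall\mathbb{R}$-Complete}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Ultimate Positivity of Simple Recurrences}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers
\hideLIPIcs

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\AR}{\forall\mathbb{R}}
\newcommand{\ee}{\operatorname{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}
\maketitle

\begin{abstract}
Given a rational linear recurrence sequence without repeated characteristic roots, are all but finitely many of its terms nonnegative? Ouaknine and Worrell showed in 2014 that this problem lies in PSPACE and is hard for $\AR$, the class of the universal theory of the reals. We close the gap: the problem is $\AR$-complete.

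The sequence splits into exponentially many residue classes, and on each class its sign is governed by one trigonometric polynomial. We find this polynomial in deterministic polynomial time from the binary expansion of the residue. The main tool is the Galois equivariance of torsion-class sums, which D'Costa used to decide eventual nonnegativity of matrices.

The analysis also applies to sequences with repeated roots. Deciding whether the positive terms have density $0$, or density $1$, is $\AR$-complete. Computing this density to a given number of bits is equivalent to \#P, and having infinitely many zeros is NP-complete. Finally, it is $\ER$-complete to decide whether an orbit of a diagonalisable matrix visits a semialgebraic set infinitely often, even if the set is described by arithmetic circuits.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{linear recurrence sequence} (LRS) is a sequence $u=(u_n)_{n\geq0}$ of rationals annihilated by a monic polynomial $\chi\in\Q[X]$, where $X$ acts as the shift. It is specified by $\chi$ and its first $d=\deg\chi$ terms. The sequence is \emph{simple} if $\chi$ has no repeated root, and \emph{ultimately positive} if $u_n\geq0$ for all sufficiently large $n$.

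No algorithm for Ultimate Positivity is known in general, and one for order $6$ would resolve open questions in Diophantine approximation~\cite{ow-low}. For simple sequences the problem is decidable at every order. We determine its complexity.

\subsection{From decidability to completeness}

Let $\ER$ be the class of problems that reduce in polynomial time to the existential theory of the reals, and let $\AR$ be the class of their complements. Ouaknine and Worrell~\cite{ow-ultimate} placed Ultimate Positivity for simple LRS in PSPACE and proved it $\AR$-hard. These are still the bounds available: the PSPACE bound is the one quoted in~\cite{dcosta}, and we know of no later improvement. We show that the lower bound is tight.

\begin{theorem}\label{thm:main}
Ultimate Positivity for simple rational LRS is $\AR$-complete.
\end{theorem}

Two recent preprints place $\ER$ in the counting hierarchy~\cite{meiburg,openai}. With Theorem~\ref{thm:main}, they put the problem there too. Our proofs do not use them.

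Repeated roots cause no difficulty if sets of density zero are ignored. The natural density $\delta(u)$ of $\{n:u_n>0\}$ exists for every LRS~\cite{bell-gerhold}. Kelmendi~\cite{kelmendi} gave polynomial-space procedures to approximate it and to decide whether it is $0$ or $1$. We classify these problems as well.

\begin{theorem}\label{thm:density}
The following hold for arbitrary rational LRS $u$.
\begin{enumerate}
\item Deciding whether $\delta(u)=0$, and deciding whether $\delta(u)=1$, are $\AR$-complete.
\item Approximating $\delta(u)$ within $2^{-k}$, with $k$ in unary, is polynomial-time Turing equivalent to \textup{\#P}. An approximation within $\varepsilon$ can be found with probability at least $3/4$ in time polynomial in the input size and $1/\varepsilon$.
\item Deciding whether $u$ has infinitely many zeros is NP-complete.
\end{enumerate}
\end{theorem}

The last result replaces one linear inequality by a semialgebraic set. A \emph{target} is a set $U\subseteq\R^d$ given by a Boolean formula in the signs of integer polynomials $P_1,\ldots,P_\ell$. The polynomials are given by division-free arithmetic circuits, so their degrees may be exponential.

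\begin{theorem}\label{thm:orbit}
Given $A\in\Q^{d\times d}$, $x\in\Q^d$ and a target $U$, it is $\ER$-complete to decide whether $\{n:A^nx\in U\}$ has positive density. For diagonalisable $A$, this set has positive density exactly when it is infinite, and the problem remains $\ER$-complete.
\end{theorem}

\subsection{Why the previous procedure is not existential}

The procedure of~\cite{ow-ultimate} splits $u$ into subsequences in which no ratio of distinct roots is a root of unity. For each subsequence it asks whether the dominant part takes a negative value on a certain compact group. This group is cut out by the multiplicative relations among the normalised roots $\lambda/|\lambda|$.

The last step is an existential question about real numbers, but the steps that set it up use polynomial space. The modulus of the splitting can be exponential. The dominant roots depend on the residue, since some terms cancel on one progression and survive on another. Moreover, the relations are found by exhaustive search below a bound of Masser~\cite{masser}. Guessing the relations is not enough. A verifier can check that a guessed relation holds, but an omitted relation enlarges the group and may create a spurious negative value.

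\subsection{Three ideas}

\begin{enumerate}
\item \emph{Class sums can be tested at any residue.}
D'Costa~\cite{dcosta} groups eigenvalues whose ratios are roots of unity. Galois conjugation permutes the groups, so the coefficient of a group has small degree even when its summands generate a large field. This gives a polynomial-time zero test, which is applied there at the residues $0$ and $1$. We need it at a residue $r$ written in binary, where the class sum has exponential height. Dividing by the $r$th power of one member of the class makes the height polynomial and preserves the equivariance.

\item \emph{Galois averages detect all relations.}
Averaging squared logarithmic absolute values over the Galois group gives a quadratic form whose integer zeros are the relations up to torsion. Although the group can be exponentially large, the form is determined by the minimal polynomials of pairwise products. Lattice reduction then parametrises the compact group explicitly.

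\item \emph{One large number can simulate growth.}
For Theorem~\ref{thm:orbit} the sequences $P_i(A^nx)$ have exponential order, and we cannot list their coefficients. We replace all growth rates by integer powers of a single real variable. Comparison with a fixed reference point then certifies that the leading term has not been cancelled.
\end{enumerate}

\subsection{Related work}

The lower bound in Theorem~\ref{thm:main} is due to Ouaknine and Worrell~\cite{ow-ultimate}. So is the use of the Subspace Theorem to reduce Ultimate Positivity to a sign condition on a torus. The extension of that condition to densities is due to Bell and Gerhold~\cite{bell-gerhold} and Kelmendi~\cite{kelmendi}. Section~\ref{sec:criterion} restates these criteria in the coordinates we need. Our contribution is the matching upper bounds. Decidability in the diagonalisable case of Theorem~\ref{thm:orbit} follows from the methods of Almagor et al.~\cite{almagor}.

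Ge~\cite{ge} computed multiplicative relations in polynomial time within one explicitly given number field, by applying lattice reduction to logarithmic embeddings. Combot~\cite{combot} obtained a polynomial-time algorithm for the roots of a polynomial without constructing their splitting field. Proposition~\ref{prop:relations} is a form of his result, and we do not claim the statement as new. We include a proof of the exact version that we use.

Berstel and Mignotte~\cite{berstel-mignotte} showed how to decide whether an LRS has infinitely many zeros. The NP-hardness goes back to Blondel and Portier~\cite{blondel-portier}. Akshay, Balaji and Vyas~\cite{abv} proved NP-completeness of the existence of a zero when all roots are roots of unity. Our third idea combines the rounding method of Frank and Tardos~\cite{frank-tardos} with the familiar use of repeated squaring to imitate generic and very large numbers~\cite{koiran,abkm}.

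\subsection{Comment on the use of AI}

This paper, including its proofs, was produced by an AI model. The proofs have not been machine-checked.

\section{Conventions and three quoted results}\label{sec:prelim}

Rational inputs are written in binary, and $\poly$ denotes a fixed polynomial in the input size. We put $\ee(\theta)=\exp(2\pi i\theta)$. We write $\T$ for the unit circle, $\mu$ for the Haar probability measure on $\T^t$, and $y^w=\prod_jy_j^{w_j}$. The torus $\T^0$ is a point.

An algebraic number is given by its minimal polynomial and an isolating disc. Arithmetic, absolute values and comparisons involving a bounded number of such numbers take polynomial time. So does approximating them, their logarithms and their arguments to a given number of bits~\cite{lll,yap}. The absolute logarithmic height $h$ satisfies $h(\alpha+\beta)\leq h(\alpha)+h(\beta)+\log2$ and is unchanged by multiplication by a root of unity. For $\alpha\neq0$, Liouville's inequality states that $|\alpha|\geq\exp(-\deg(\alpha)h(\alpha))$~\cite{bombieri-gubler}.

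\begin{theorem}[Real verification~\cite{ehm}]\label{thm:ram}
A problem is in $\ER$ if and only if its yes-instances can be verified in polynomial time by a real RAM, from a certificate of polynomially many bits and real numbers. The machine performs exact arithmetic and comparisons on reals at unit cost.
\end{theorem}

\begin{theorem}[Growth of power sums~\cite{evertse,vdp-schlickewei}]\label{thm:growth}
Let $\beta_1,\ldots,\beta_m$ be nonzero algebraic numbers, with $m\geq1$. Let $\alpha_1,\ldots,\alpha_m\in\T$ be algebraic, with no $\alpha_i/\alpha_j$, $i\neq j$, a root of unity. For every $\theta\in(0,1)$, we have $|\sum_j\beta_j\alpha_j^k|\geq\theta^k$ for all sufficiently large $k$.
\end{theorem}

\begin{theorem}[Lower bound~\cite{ow-ultimate}]\label{thm:hard}
Ultimate Positivity for simple rational LRS is $\AR$-hard.
\end{theorem}

Our questions ignore finitely many terms, so we may remove the factors $X$ from $\chi$ and shift the sequence. If nothing remains, the sequence is eventually zero. We therefore assume $d\geq1$ and $\chi(0)\neq0$. With $\Lambda$ the set of roots of $\chi$, there is a unique closed form
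\begin{equation}\label{eq:closed}
 u_n=\sum_{\lambda\in\Lambda}\sum_{s<d}c_{\lambda,s}\,n^s\lambda^n,
\end{equation}
where $c_{\lambda,s}=0$ once $s$ reaches the multiplicity of $\lambda$. Uniqueness gives $\sigma(c_{\lambda,s})=c_{\sigma\lambda,s}$ for every automorphism $\sigma$ of $\overline\Q$. Hence, for each irreducible factor $f$ of $\chi$, there are $g_{f,s}\in\Q[X]$ of degree less than $\deg f$ with $c_{\lambda,s}=g_{f,s}(\lambda)$ at all roots of $f$.

The equations~\eqref{eq:closed} for $n<d$ form a nonsingular rational linear system in the $d$ unknown coefficients of the $g_{f,s}$. Its entries are power sums of the roots of the factors, multiplied by $n^s$. So the $g_{f,s}$ are computable in polynomial time, and $h(c_{\lambda,s})\leq\poly$.

\section{A normal form for the roots}\label{sec:normal}

\begin{proposition}[Relations]\label{prop:relations}
Let nonzero algebraic numbers $\alpha_1,\ldots,\alpha_N$ be given separately, and put
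\[
 R=\{m\in\Z^N:\alpha^m\text{ is a root of unity}\}.
\]
In deterministic polynomial time one can compute $t$ and a basis $m_1,\ldots,m_N$ of $\Z^N$ whose first $N-t$ vectors form a basis of $R$. One can also compute rationals $\theta_j$ with $\alpha^{m_j}=\ee(\theta_j)$ for $j\leq N-t$.
\end{proposition}

\begin{proof}[Proof sketch]
We construct a positive semidefinite form $q$ that vanishes on $R$ and is at least $2^{-\poly}$ on $\Z^N\setminus R$. Polarisation expresses its matrix through the minimal polynomials of the $\alpha_j$ and the $\alpha_j\alpha_k$. Reducing $\Z^N$ with respect to $\|m\|^2+Mq(m)$, for large $M$, moves $R$ to the front of the basis. Appendix~\ref{app:relations} gives the full proof.
\end{proof}

Call $\xi\in\T^t$ \emph{free} if $\xi^w$ is a root of unity only for $w=0$. For free $\xi$, Weyl's criterion shows that $\xi^n$ is equidistributed in $\T^t$ along every arithmetic progression.

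\begin{lemma}[Normal form]\label{lem:normal}
In deterministic polynomial time one can compute integers $D\geq2$, $t\geq0$ and $a_\lambda$, and vectors $w_\lambda\in\Z^t$, such that
\begin{equation}\label{eq:normal}
 \lambda=|\lambda|\,\ee(a_\lambda/D)\,\xi^{w_\lambda}\qquad(\lambda\in\Lambda)
\end{equation}
for some free $\xi\in\T^t$ with algebraic coordinates.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:relations} to the numbers $\alpha_\lambda=\lambda/|\lambda|$. Let $\xi$ consist of the $\alpha^{m_j}$ with $j>N-t$. It is free because no nontrivial integer combination of these $m_j$ lies in $R$. Let $D\geq2$ be a common denominator of the $\theta_j$. Writing each standard basis vector in the basis $(m_j)$ gives~\eqref{eq:normal}.
\end{proof}

The point $\xi$ is never computed, and the other data are written in binary. As in~\cite{dcosta}, write $\lambda\sim\gamma$ if $\lambda/\gamma$ is a root of unity, and call the equivalence classes \emph{torsion classes}. Freeness gives
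\begin{equation}\label{eq:torsion}
 \lambda\sim\gamma\quad\Longleftrightarrow\quad|\lambda|=|\gamma|\ \text{ and }\ w_\lambda=w_\gamma .
\end{equation}

\section{A sign criterion}\label{sec:criterion}

A \emph{level} is a pair $(\rho,s)$ with $\rho>0$ and $s\in\N$. We order levels lexicographically, which is the order of growth of $\rho^nn^s$. Fix a residue $0\leq r<D$. Substituting~\eqref{eq:normal} into~\eqref{eq:closed} gives, for $n\equiv r\pmod D$,
\begin{equation}\label{eq:levels}
 u_n=\sum_{(\rho,s)}\rho^nn^sF_{r,\rho,s}(\xi^n),
 \qquad
 F_{r,\rho,s}(y)=\sum_{|\lambda|=\rho}c_{\lambda,s}\,\ee(a_\lambda r/D)\,y^{w_\lambda}.
\end{equation}
At the points $\xi^n$ with $n\equiv r$, the value of $F_{r,\rho,s}$ is $\sum_{|\lambda|=\rho}c_{\lambda,s}(\lambda/\rho)^n$, which is real. These points are dense, so $F_{r,\rho,s}$ is real on all of $\T^t$.

The \emph{leading level} is the largest level whose Laurent polynomial is nonzero. That polynomial is the \emph{leading polynomial} $F_r$. If there is no such level, we put $F_r=0$.

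\begin{lemma}[Sign lemma]\label{lem:sign}
Suppose that, for $n\equiv r\pmod D$, a sequence $v_n$ is a finite sum $\sum\rho^nn^sF_{\rho,s}(\xi^n)$ over distinct levels. Suppose that the $F_{\rho,s}$ are Laurent polynomials with algebraic coefficients, real on $\T^t$, and that the leading polynomial $F$ is nonzero. Then
\[
 \sgn v_n=\sgn F(\xi^n)\neq0
\]
for all $n\equiv r$ outside a set of density zero. If the leading level has $s=0$, the exceptional set is finite.
\end{lemma}

\begin{proof}
At the leading level $(\rho,s)$ we have $v_n/(\rho^nn^s)=F(\xi^n)+\epsilon_n$ with $\epsilon_n\to0$. So for every $\epsilon>0$, all but finitely many exceptions satisfy $|F(\xi^n)|\leq\epsilon$. By equidistribution, their upper density is at most $\mu\{|F|\leq\epsilon\}$. This tends to $\mu\{F=0\}=0$ as $\epsilon\to0$.

If $s=0$, all other nonzero levels have smaller modulus. Hence $|\epsilon_n|\leq\theta^n$ for some $\theta\in(0,1)$ and all large $n$. As a function of $k$, the value $F(\xi^{r+Dk})$ is a power sum with bases $\xi^{Dw}$ for distinct $w$. Since $\xi$ is free, Theorem~\ref{thm:growth} applies. It gives $|F(\xi^{r+Dk})|\geq\theta^k>\theta^{r+Dk}$ for all large $k$.
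\end{proof}

\begin{theorem}[Criterion]\label{thm:criterion}
Let $u$ be an LRS.
\begin{enumerate}
\item We have $\delta(u)=\frac1D\sum_{r<D}\mu\{y:F_r(y)>0\}$.
\item The sequence has infinitely many zeros if and only if $F_r=0$ for some $r$.
\item If $u$ is simple, it is ultimately positive if and only if every $F_r$ is nonnegative on $\T^t$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $F_r=0$, then $u$ vanishes on the whole residue class. Otherwise the set $\{F_r>0\}$ has a boundary of measure zero. Lemma~\ref{lem:sign} and equidistribution now give (1).

If no $F_r$ is zero, the lemma shows that the zeros of $u$ have density zero. By the Skolem--Mahler--Lech theorem they form a finite set together with finitely many arithmetic progressions, so they are finite in number. This proves (2).

For simple $u$, only $s=0$ occurs, and the exceptional sets are finite. If all $F_r$ are nonnegative, then so are all large terms. If some $F_r$ is negative at a point, it is negative on an open set. The points $\xi^n$ with $n\equiv r$ enter this set infinitely often, which proves (3).
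\end{proof}

\section{Finding the leading polynomial}\label{sec:grouped}

By~\eqref{eq:torsion}, the monomials of $F_{r,\rho,s}$ correspond to the torsion classes of modulus $\rho$. For $\gamma\in\Lambda$ define the \emph{grouped coefficient}
\begin{equation}\label{eq:b}
 b_{\gamma,s}(r)=\sum_{\lambda\sim\gamma}c_{\lambda,s}\,(\lambda/\gamma)^r
 =\sum_{\lambda\sim\gamma}c_{\lambda,s}\,\ee\bigl((a_\lambda-a_\gamma)r/D\bigr).
\end{equation}
The coefficient of $y^{w_\gamma}$ in $F_{r,|\gamma|,s}$ is $b_{\gamma,s}(r)\,\ee(a_\gamma r/D)$. The second factor may have exponential degree, but it affects neither vanishing nor absolute value.

\begin{lemma}[Grouped coefficients at a binary residue]\label{lem:grouped}
We have $b_{\gamma,s}(r)\in\Q(\gamma)$. There is an integer $p\leq\poly$, computable in polynomial time and independent of $r$, such that every nonzero $b_{\gamma,s}(r)$ has modulus at least $2^{-p}$. Given $r$ in binary, one can decide in deterministic polynomial time whether $F_r=0$ and, if it is not, find its level.
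\end{lemma}

\begin{proof}
An automorphism $\sigma$ of $\overline\Q$ maps the torsion class of $\gamma$ onto that of $\sigma\gamma$. The first expression in~\eqref{eq:b} therefore gives
\[
 \sigma\bigl(b_{\gamma,s}(r)\bigr)
 =\sum_{\lambda\sim\gamma}c_{\sigma\lambda,s}\,(\sigma\lambda/\sigma\gamma)^r
 =b_{\sigma\gamma,s}(r).
\]
Every automorphism that fixes $\gamma$ thus fixes $b_{\gamma,s}(r)$. So this number lies in $\Q(\gamma)$ and has degree at most $d$. Each $(\lambda/\gamma)^r$ is a root of unity, whence
\[
 h\bigl(b_{\gamma,s}(r)\bigr)\leq\sum_{\lambda\in\Lambda}h(c_{\lambda,s})+d\log2\leq\poly .
\]
Liouville's inequality supplies $p$.

The second expression in~\eqref{eq:b} can be evaluated within $2^{-p-2}$ in polynomial time, one summand at a time. Comparing the modulus of the result with $2^{-p-1}$ decides whether $b_{\gamma,s}(r)=0$. We do this for all $\gamma$ and $s$, and take the largest level $(|\gamma|,s)$ with a nonzero coefficient.
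\end{proof}

\section{The verifier}\label{sec:verifier}

We describe a real RAM verifier for the statement that some $F_r$ takes a negative value. The certificate consists of a residue $r$, a point $y$, a complex number $\zeta$, and a complex number for each root $\lambda$. Complex numbers are stored as pairs of reals.

\begin{enumerate}
\item Compute the closed form~\eqref{eq:closed} and the normal form~\eqref{eq:normal}. Check that $0\leq r<D$.
\item Check that each claimed root satisfies its minimal polynomial and lies in its isolating disc. Evaluate the $c_{\lambda,s}$ from the polynomials $g_{f,s}$.
\item Compute a Gaussian rational $\tilde\zeta$ with $|\tilde\zeta-\ee(1/D)|<1/D$. Check that $\zeta^D=1$ and $|\zeta-\tilde\zeta|<1/D$. Distinct $D$th roots of unity are at least $4/D$ apart, so this forces $\zeta=\ee(1/D)$.
\item Use Lemma~\ref{lem:grouped} to find the leading level $(\rho,s)$ at $r$. Reject if $F_r=0$.
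\item Check that $y\in\T^t$, and accept if $\sum_{|\lambda|=\rho}c_{\lambda,s}\,\zeta^{a_\lambda r}y^{w_\lambda}<0$.
\end{enumerate}

All exponents have polynomially many bits, and powers are computed by repeated squaring. The verifier therefore runs in polynomial time. By Theorems~\ref{thm:ram} and~\ref{thm:criterion}(3), failure of Ultimate Positivity for simple LRS is in $\ER$. Together with Theorem~\ref{thm:hard}, this proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
For (1), Theorem~\ref{thm:criterion}(1) shows that $\delta(u)>0$ exactly when $F_r(y)>0$ for some $r$ and $y$. Likewise, $\delta(u)<1$ exactly when some $F_r$ is zero or takes a negative value. The evident changes to Steps 4 and 5 verify these conditions.

For hardness, let $u$ be simple. It is ultimately positive exactly when $\delta(-u)=0$. Next choose a positive rational $\theta$ smaller than every $|\lambda|$, and put $u'_n=u_n+\theta^n$. This adds a lowest level with polynomial $1$. So the leading polynomial of $u'$ is $F_r$ when $F_r\neq0$, and is $1$ otherwise. Hence $u$ is ultimately positive exactly when $\delta(u')=1$. Theorem~\ref{thm:hard} completes (1).

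For membership in NP in (3), guess $r$ and test $F_r=0$ by Lemma~\ref{lem:grouped}. This is correct by Theorem~\ref{thm:criterion}(2).

The upper bounds in (2) come from evaluating $F_r$ at a random residue and a random point of a fine grid. Appendix~\ref{app:density} shows that polynomial precision suffices. The lower bounds in (2) and (3) are proved in Appendix~\ref{app:lower}.
\end{proof}

\section{Semialgebraic targets}\label{sec:targets}

We now prove Theorem~\ref{thm:orbit}. Replace $x$ by $A^dx$. The coordinates of $A^nx$ are then LRS annihilated by a common polynomial with nonzero constant term, and the case where this polynomial is $1$ is trivial. So~\eqref{eq:closed} holds with vector coefficients $c_{\lambda,s}$.

Let $\rho_1,\ldots,\rho_g$ be the distinct moduli of the roots, and put
\[
 X_r(y,\tau,\nu)=\sum_{j,s}\tau_j\,\nu^s\,F_{r,\rho_j,s}(y),
\]
with the vector-valued polynomials of~\eqref{eq:levels}. For $n\equiv r\pmod D$ we have $A^nx=X_r(\xi^n,(\rho_j^n)_j,n)$.

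If the circuits have $L$ gates in total, each $P_i$ has degree at most $\Delta=2^L$. Every monomial $\tau^m\nu^s$ of $P_i(X_r)$ then has $\|m\|_1\leq\Delta$ and $s<d\Delta$. Grouping these monomials by the level $(\rho^m,s)$ puts $P_i(A^nx)$ in the form required by Lemma~\ref{lem:sign}. Let $F_r^i$ be its leading polynomial.

Call $(r,y)$ a \emph{witness} if both of the following hold:
\begin{itemize}
\item $F_r^i(y)\neq0$ for every $i$ with $F_r^i\neq0$;
\item the signs of the $F_r^i(y)$ satisfy the formula defining $U$.
\end{itemize}
For fixed $r$, the witnesses form an open set whose boundary has measure zero. By Lemma~\ref{lem:sign}, outside a set of density zero we have $A^nx\in U$ exactly when $(n\bmod D,\xi^n)$ is a witness. The visits to $U$ therefore have a density, which is positive exactly when a witness exists. If $A$ is diagonalisable, only $s=0$ occurs, so without a witness there are only finitely many visits.

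It remains to verify a witness without expanding the circuits. This takes two lemmas, proved in Appendices~\ref{app:weights} and~\ref{app:reference}.

\begin{lemma}[Integer weights]\label{lem:weights}
Given $\rho_1,\ldots,\rho_g>0$ and an integer $N\geq2$, a real RAM can compute, in time polynomial in $g$ and $\log N$, a vector $\mathbf k\in\Z^g$ of polynomial bit length such that
\[
 \sgn(m\cdot\mathbf k)=\sgn(\rho^m-1)\qquad(m\in\Z^g,\ \|m\|_1\leq N).
\]
\end{lemma}

Take $N=2\Delta$ and define
\[
 Q_r^i(y,S)=P_i\bigl(X_r(y,(S^{d\Delta\mathbf k_j})_j,S)\bigr).
\]
The monomial $\tau^m\nu^s$ becomes $S$ raised to the power $d\Delta(m\cdot\mathbf k)+s$. Two such exponents compare exactly as their levels do, including the case of equality. So $Q_r^i$ is zero if $F_r^i$ is zero. Otherwise $F_r^i$ is the coefficient of its highest power of $S$.

\begin{lemma}[Reference point]\label{lem:reference}
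A real RAM can compute in polynomial time a point $y^\circ\in\T^t$ and a number $B\geq1$ with the following properties, for all $r$ and $i$. The moduli of the coefficients of $Q_r^i$ sum to at most $B$. If $F_r^i\neq0$, then $|F_r^i(y^\circ)|\geq1/B$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
The certificate is as in Section~\ref{sec:verifier}, together with the $\rho_j$ and a real number $Z$. The verifier performs Steps 1--3. It checks the $\rho_j$, and checks that $y\in\T^t$ and $Z\geq4B^2$. It puts $S=Z^2$ and evaluates the circuits. It accepts if the signs of the $Q_r^i(y,S)$ satisfy the formula defining $U$ and
\begin{equation}\label{eq:test}
 |Q_r^i(y,S)|\geq|Q_r^i(y^\circ,S)|/Z\qquad\text{for all }i .
\end{equation}
This takes polynomial time.

An index with $F_r^i=0$ satisfies~\eqref{eq:test} and contributes the correct sign $0$. For any other index, let $J$ be the top exponent of $S$ in $Q_r^i$. On the whole torus,
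\begin{equation}\label{eq:top}
 \bigl|S^{-J}Q_r^i(\,\cdot\,,S)-F_r^i\bigr|\leq B/S .
\end{equation}
If $(r,y)$ is a witness, it follows that the verifier accepts for all large $Z$.

Conversely, suppose that it accepts. At $y^\circ$, the estimate~\eqref{eq:top} gives $S^{-J}|Q_r^i(y^\circ,S)|\geq1/B-B/S\geq1/(2B)$. Then~\eqref{eq:test} gives
\[
 S^{-J}|Q_r^i(y,S)|\geq\frac1{2BZ}>\frac BS .
\]
By~\eqref{eq:top} again, $F_r^i(y)$ is nonzero and has the sign of $Q_r^i(y,S)$. So $(r,y)$ is a witness, and the problem is in $\ER$.

For hardness, apply Theorem~\ref{thm:hard} to the companion matrix of a simple LRS. This matrix is diagonalisable, and we take $U=\{z:z_1<0\}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Ultimate Positivity for simple sequences is exactly as hard as the universal theory of the reals. The number theory involved, namely the relations among roots and the cancellations along a progression, takes only polynomial time. Three questions remain.

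First, \emph{repeated roots}. We do not decide Ultimate Positivity in general. Lemma~\ref{lem:sign} leaves open only those residues at which the leading level has $s\geq1$ and $F_r$ has minimum exactly $0$.

Second, \emph{the initial segment}. Theorem~\ref{thm:growth} is ineffective, so our method gives no index beyond which a yes-instance is nonnegative. Decidability of Positivity for simple LRS is not settled here.

Third, \emph{small rank}. If $t=0$, each $F_r$ is a constant whose sign Lemma~\ref{lem:grouped} lets us read off numerically, so Ultimate Positivity is in coNP. Does this remain true for simple sequences when $t$ is any fixed number?

\appendix

\section{Deferred proofs}

\subsection{Proposition~\ref{prop:relations} (Relations)}\label{app:relations}

\begin{proof}
Let $K$ be the splitting field of the given minimal polynomials and $G$ its Galois group. Put $\Omega=2\prod_j\deg(\alpha_j)!$, so that $|G|\leq\Omega\leq2^{\poly}$. The field and the group are used only in the analysis.

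\emph{The form.} Put $\ell_\infty(z)=\log|z|$. For each prime $p$, let $\ell_p$ be an extension to $K$ of the $p$-adic valuation $v_p$. For $v$ a prime or $\infty$, define
\[
 E_v(z)=\frac1{|G|}\sum_{\sigma\in G}\ell_v(\sigma z)^2,
 \qquad
 q_v(m)=\frac1{|G|}\sum_{\sigma\in G}\Bigl(\sum_jm_j\,\ell_v(\sigma\alpha_j)\Bigr)^2 .
\]
The form $q_v$ is positive semidefinite on $\R^N$, and $q_v(m)=E_v(\alpha^m)$ for $m\in\Z^N$. Its matrix has entries
\[
 \tfrac12\bigl(E_v(\alpha_j\alpha_k)-E_v(\alpha_j)-E_v(\alpha_k)\bigr).
\]
Every conjugate of $z$ occurs equally often among the $\sigma z$. So $E_v(z)$ is the mean of $\ell_v^2$ over the roots of the minimal polynomial of $z$. We compute the primitive integer minimal polynomials of all $\alpha_j$ and $\alpha_j\alpha_k$. From their roots, $q_\infty$ can be approximated to any given number of bits in polynomial time.

For a prime $p$, the values of $\ell_p$ on the roots are the negatives of the slopes of the $p$-adic Newton polygon. To avoid factoring, compute pairwise coprime integers $n_i>1$ such that each nonzero coefficient of these polynomials is, up to sign, a product of powers of the $n_i$. This takes polynomial time~\cite{bds}.

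If $p$ divides no $n_i$, then $q_p=0$. If $p\mid n_i$, the valuation of each coefficient is $v_p(n_i)$ times its exponent of $n_i$. The Newton polygons are then those drawn from these exponents, stretched vertically by $v_p(n_i)$. Hence $q_p=v_p(n_i)^2q^{(i)}$, where $q^{(i)}$ is a rational positive semidefinite form that we can compute without knowing $p$. Put
\[
 q=q_\infty+\sum_iq^{(i)} .
\]

\emph{The gap.} Clearly $q$ vanishes on $R$. Let $m\in\Z^N\setminus R$. If some $q^{(i)}(m)$ is nonzero, it is at least the reciprocal of a common denominator of the matrix of $q^{(i)}$. Otherwise every $q_p(m)$ vanishes. Then $\alpha^m$ is a unit of $K$ that is not a root of unity, and its degree $n$ lies between $2$ and $\Omega$.

By Blanksby and Montgomery~\cite{blanksby}, an algebraic integer of degree $n\geq2$ that is not a root of unity has a conjugate of modulus greater than $1+1/(30n^2\log6n)$. Thus $q_\infty(m)\geq\Omega^{-1}(360\,\Omega^3)^{-2}$. We can therefore compute a rational $\kappa$ with $2^{-\poly}\leq\kappa\leq1$ such that
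\[
 q(m)\geq\kappa^2\qquad(m\in\Z^N\setminus R).
\]

\emph{Small relations.} Give $V=\R^N/\ker q$ the Euclidean norm $\sqrt q$. The image of $\Z^N$ is isomorphic to $\Z^N/R$, spans $V$, and is discrete by the gap. So it is a lattice of rank $t=\dim V$, and $R$ has rank $N-t$. Compute an integer $C\geq1$ bounding the norms of the standard basis vectors, and an integer $H\geq(3NC/\kappa)^N$. Both can be taken at most $2^{\poly}$.

Let $I$ index $t$ standard basis vectors that are independent in $V$, and let $k\notin I$. Consider the $(H+1)^{t+1}$ vectors supported on $I\cup\{k\}$ with entries in $\{0,\ldots,H\}$. Their images lie in a ball of radius $NCH$. A $\kappa$-separated subset of this ball has at most
\[
 (1+2NCH/\kappa)^t\leq(3NCH/\kappa)^t\leq H^{t+1}
\]
points. So two of the vectors differ by an element of $R$, whose $k$th entry is nonzero by the choice of $I$. Varying $k$ gives $N-t$ independent elements of $R$ with entries at most $H$ in absolute value.

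\emph{Reduction.} Put $Y=2^NNH^2$ and $M=\lfloor Y/\kappa^2\rfloor+1$. Compute a rational form $\tilde q$ with $|\tilde q(m)-q(m)|\leq\|m\|^2/(2M)$, and set $f(m)=\|m\|^2+M\tilde q(m)$. Then
\[
 \tfrac12\|m\|^2+Mq(m)\leq f(m)\leq\tfrac32\|m\|^2+Mq(m).
\]
In particular $f$ is positive definite, and an integer vector with $f(m)\leq Y$ lies in $R$.

Compute an LLL-reduced basis $m_1,\ldots,m_N$ of $\Z^N$ for $f$. If a lattice contains $j$ independent vectors with $f\leq F$, the first $j$ vectors of a reduced basis have $f\leq2^{N-1}F$~\cite[Proposition~1.12]{lll}. The small relations have $f\leq2NH^2$. So $m_1,\ldots,m_{N-t}$ have $f\leq Y$ and lie in $R$. They belong to a basis of $\Z^N$ and $R$ has rank $N-t$, so they form a basis of $R$. The other $m_j$ are outside $R$ and have $f>Y$. This identifies $t$.

\emph{Torsion values.} For $j\leq N-t$, the number $\alpha^{m_j}$ is a root of unity in $K$. Its order $n$ satisfies $\sqrt{n/2}\leq\varphi(n)\leq\Omega$, so $n\leq2\Omega^2$. Fix real numbers $\phi_k$ with $\alpha_k/|\alpha_k|=\ee(\phi_k)$. Then $\theta_j=m_j\cdot\phi$ is a rational with denominator at most $2\Omega^2$. Approximate it within $1/(16\Omega^4)$ and recover it by continued fractions.
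\end{proof}

\subsection{Theorem~\ref{thm:density}(2) (Approximating the density)}\label{app:density}

\begin{proof}
We use Nazarov's form of Tur\'an's lemma~\cite{nazarov}. There is an absolute constant $C$, which we take to be an integer at least $2$, with the following property. If $f$ is a Laurent polynomial in one variable with $j$ terms and $E\subseteq\T$ has positive measure, then the moduli of the coefficients of $f$ sum to at most
\[
 \bigl(C/\mu(E)\bigr)^{j-1}\sup_E|f| .
\]

Suppose $F_r\neq0$. It has at most $d$ terms, and each has a coefficient of modulus at least $2^{-p}$ by Lemma~\ref{lem:grouped}. Choose $v\in\Z^t$ whose inner products with the exponents of $F_r$ are distinct. For each $y\in\T^t$, the polynomial $z\mapsto F_r(y_1z^{v_1},\ldots,y_tz^{v_t})$ has coefficients of the same moduli as $F_r$. The set of $z\in\T$ where its modulus is at most $\epsilon$ therefore has measure at most $C(2^p\epsilon)^{1/d}$. Averaging over $y$ gives
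\begin{equation}\label{eq:small}
 \mu\{|F_r|\leq\epsilon\}\leq2^{-k}\qquad\text{for }\epsilon=2^{-p}(2^{-k}/C)^d .
\end{equation}

The function $\theta\mapsto F_r(\ee(\theta_1),\ldots,\ee(\theta_t))$ has Lipschitz constant at most $2^{\poly}$, uniformly in $r$. Divide $[0,1)^t$ into equal dyadic cubes on which it varies by at most $\epsilon/4$. A cube is described by polynomially many bits.

Consider the following polynomial-time test on a residue $r$ and a cube. Reject if $F_r=0$. Otherwise evaluate $F_r$ within $\epsilon/4$ at a fixed corner of the cube, and accept if the result is positive. At every point of the cube where $|F_r|>\epsilon$, the test agrees with the condition $F_r>0$. By~\eqref{eq:small} and Theorem~\ref{thm:criterion}(1), the fraction of accepted pairs is within $2^{-k}$ of $\delta(u)$.

One \#P query counts the accepted pairs. Alternatively, take $2^{-k}\leq\varepsilon/2$ and estimate their fraction from $O(\varepsilon^{-2})$ random samples.
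\end{proof}

\subsection{Theorem~\ref{thm:density}(2) and (3) (Lower bounds)}\label{app:lower}

\begin{proof}
We use the standard encoding by residues modulo primes, as in~\cite{blondel-portier,abv}. Let $\psi$ be a 3-CNF formula in $x_1,\ldots,x_k$, and let $p_1,\ldots,p_k$ be the first $k$ primes. At index $n$, call the literal $x_j$ true if $n\equiv1\pmod{p_j}$, and call $\neg x_j$ true if $n\equiv0\pmod{p_j}$.

Let $z_n$ be the number of clauses with no true literal, plus the number of $j$ with $n\bmod p_j\notin\{0,1\}$. This is a sum of polynomially many periodic sequences, each with a polynomially bounded period $P$. The least common multiple of the polynomials $X^P-1$ annihilates $z$. So $z$ is a simple LRS that can be constructed in polynomial time.

By the Chinese remainder theorem, the residues modulo $\Pi=\prod_jp_j$ at which $z_n=0$ correspond bijectively to the satisfying assignments. Hence $z$ has infinitely many zeros exactly when $\psi$ is satisfiable. Moreover, $\Pi\cdot\delta(\frac12-z)$ is the number of satisfying assignments. An approximation of this density within $1/(3\Pi)$ determines that number.
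\end{proof}

\subsection{Lemma~\ref{lem:weights} (Integer weights)}\label{app:weights}

\begin{proof}
We follow Frank and Tardos~\cite{frank-tardos}, and check that their method needs only sign queries. Let $z^{(1)}=(\log\rho_j)_j$. The machine can find the sign of any integer linear form in $z^{(1)}$ with coefficients of polynomial bit length, by comparing a monomial in the $\rho_j$ with $1$. Put $H=2^{g^2}(2N)^g$.

Suppose that $z^{(j)}\neq0$ is given as an integer linear image of $z^{(1)}$. Sign queries identify a coordinate of largest modulus $z^*$. By binary search, they also give a rational vector within $1/(4NH)$ of $z^{(j)}/z^*$ in each coordinate. Apply simultaneous Diophantine approximation~\cite[Proposition~1.39]{lll} to this vector, with error $1/(2N)$. We obtain an integer $1\leq q\leq H$ and $p^{(j)}\in\Z^g$ with
\[
 \|qz^{(j)}/z^*-p^{(j)}\|_\infty<1/N .
\]
In particular $\|p^{(j)}\|_\infty\leq H$. Set $z^{(j+1)}=qz^{(j)}-z^*p^{(j)}$.

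Every coordinate of $z^{(j)}$ equal to $0$ or $\pm z^*$ becomes $0$. So the process reaches the zero vector within $g$ rounds. Each round applies an integer matrix with entries at most $2H$ in absolute value, so all queries have polynomial bit length.

For an integer vector $m$ with $\|m\|_1\leq N$, we have
\[
 q\,(m\cdot z^{(j)})=z^*(m\cdot p^{(j)})+m\cdot z^{(j+1)},
 \qquad|m\cdot z^{(j+1)}|<z^* .
\]
Thus $m\cdot z^{(1)}$ has the sign of the first nonzero $m\cdot p^{(j)}$, and is zero if there is none. Since $|m\cdot p^{(j)}|\leq NH$, the vector $\mathbf k=\sum_j(2NH)^{g-j}p^{(j)}$ has the same property.
\end{proof}

\subsection{Lemma~\ref{lem:reference} (Reference point)}\label{app:reference}

\begin{proof}
Let $K$ be generated by the roots, $\ee(1/D)$ and $\sqrt{-1}$, so that $[K:\Q]\leq2D\,d!$. For a Laurent polynomial $Q$ over $K$, let $\|Q\|_v$ be the $\ell^1$ norm of its coefficients at an archimedean place $v$, and their maximum norm at a finite place. Put
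\[
 h(Q)=\sum_v\frac{[K_v:\Q_v]}{[K:\Q]}\log\max(1,\|Q\|_v).
\]

Let $B_v$ be the maximum of $1$ and the $v$-adic absolute values of all coordinates of all $c_{\lambda,s}$, multiplied by $2d^2$ if $v$ is archimedean. Every input to the circuit computing $Q_r^i$ has norm at most $B_v$. Each gate at most squares the current bound, so $\|Q_r^i\|_v\leq B_v^{2^L}$.

We can therefore compute an integer $p\leq\poly$, independent of $r$ and $i$, such that $2^p$ bounds each of $[K:\Q]$, $h(Q_r^i)$, and the absolute values of the exponents of $y$ in $Q_r^i$. In the given complex embedding, the moduli of the coefficients then sum to at most $\exp(2^{2p})$.

Let $\omega=(3+4\sqrt{-1})/5$, which lies on $\T$ and has height $\frac12\log5$. Put
\[
 W=2^{p+2},\qquad y^\circ=(\omega^W,\omega^{W^2},\ldots,\omega^{W^t}).
\]
Suppose that $F=F_r^i$ is nonzero. Its coefficients are among those of $Q_r^i$, so $h(F)\leq2^p$. As $W>2^{p+1}$, the substitution $f(z)=F(z,z^W,\ldots,z^{W^{t-1}})$ merges no monomials. Hence $f\neq0$ and $h(f)\leq2^p$.

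Cauchy's root bound, applied at every place, shows that each nonzero root of $f$ has height at most $2^p+\log2$. But $h(\omega^W)=2^{p+1}\log5$ is larger. So $F(y^\circ)=f(\omega^W)\neq0$.

This value lies in $K$ and has height at most $2^p+2^{p+1}tW^th(\omega)\leq2^{\poly}$. By Liouville's inequality, $B=2^{2^{p'}}$ has both required properties for a computable $p'\leq\poly$. Repeated squaring produces $B$ and $y^\circ$ in polynomial time.
\end{proof}

\section{Two worked examples}\label{app:examples}

Let $\ee(\alpha)=(3+4i)/5$ and $\ee(\beta)=(5+12i)/13$. Unique factorisation in $\Z[i]$ shows that this pair is free.

\subsection{Cancellation exposes a lower level}

For rational $c$, let
\[
 u_n=2^n+(-2)^n+c+\cos(2\pi n\alpha)-2^{-n}.
\]
We may take $D=2$, $t=1$ and $\xi=\ee(\alpha)$. The class $\{2,-2\}$ has grouped coefficient $b_{2,0}(r)=1+(-1)^r$. At $r=0$ it leads, and $F_0=2$. At $r=1$ it cancels, and $F_1(y)=c+(y+y^{-1})/2$.

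So $u$ is ultimately positive exactly when $c\geq1$. At $c=1$ the polynomial $F_1$ has minimum $0$. Here Theorem~\ref{thm:growth} guarantees that the term $-2^{-n}$ changes the sign only finitely often.

\subsection{Torsion that no ratio of roots detects}

For $\epsilon=\pm1$, let
\[
 u_n=2+\cos(2\pi n\alpha)+\cos(2\pi n\beta)+\epsilon^n\cos\bigl(2\pi n(\alpha+\beta)\bigr).
\]
For both signs, every torsion class is a singleton, and the lattice $R$ is the same. The sign $\epsilon$ appears only as the value of a relation among three roots.

If $\epsilon=1$, the leading polynomial in angular coordinates is $2+\cos a+\cos b+\cos(a+b)$. Its minimum is $1/2$, so the sequence is positive. If $\epsilon=-1$, the odd residue gives $2+\cos a+\cos b-\cos(a+b)$. This equals $-1$ at $a=b=\pi$, so the negative terms have positive density. The example shows why Proposition~\ref{prop:relations} must return the values $\theta_j$ as well as the lattice.

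\end{document}
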